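\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\nil}{\mathfrak n}
\newcommand{\manif}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The cohomological equation for nilflows]
{A short proof of the Flaminio--Forni theorem on the
cohomological equation for nilflows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ generate a Diophantine nilflow on a compact nilmanifold.
Flaminio and Forni proved that countably many invariant distributions
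are the only obstructions to solving $Xu=f$, and they gave Sobolev
estimates for the solution. We prove their theorem without Kirillov's
theory and without irreducible representations. The obstructions and
the solution are both time integrals of correlations, and one
commutation relation yields the bounds on them. The solution obtained
is slightly more regular than in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Given a smooth vector field $X$ and a function $f$ on a compact
manifold, the \emph{cohomological equation} asks for $u$ such that
\begin{equation}\label{eq:coho}
Xu=f .
\end{equation}
A distribution $D$ is \emph{invariant} if it vanishes on $Xu$ for every
smooth $u$, so each such $D$ gives a necessary condition $D(f)=0$ for
smooth solvability. One would like to list these conditions, to decide
whether they suffice, and to compare the regularity of $u$ with that
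of $f$; see \cite{Ka} for background.

For a Diophantine linear flow on a torus, Fourier series show that the
mean is the only obstruction. Flaminio and Forni \cite{FF} settled the
case of Diophantine nilflows, where there are infinitely many
obstructions. The purpose of this paper is to give a simpler proof of
their results.

\subsection{Main result}

Let $N$ be a connected, simply connected nilpotent Lie group of step
$k\ge2$, with Lie algebra $\nil$. Put $\nil_1=\nil$,
$\nil_{j+1}=[\nil,\nil_j]$ and $N_j=\exp\nil_j$. Let $\Gamma\subset N$
be a lattice and let $\mu$ be the invariant probability measure on
$\manif=\Gamma\backslash N$. We identify $X\in\nil$ with the generator
of the \emph{nilflow} $\Gamma x\mapsto\Gamma x\exp tX$.

We take two facts from Malcev's theory \cite[Chapter 5]{CG}. First,
$\Gamma\cap N_j$ is cocompact in $N_j$ for every $j$. Second, $\nil$
has a basis $\mathcal V\subset\log\Gamma$ which contains a basis of
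each $\nil_j$, and whose elements $E_1,\dots,E_n$ outside $\nil_2$
project to a $\Z$-basis of the image of $\Gamma$ in
$N/N_2\approx\nil/\nil_2$. Write $X\equiv\sum\omega_iE_i$ modulo
$\nil_2$. The element $X$ is \emph{irrational} if $M\cdot\omega\neq0$
for all $M\in\Z^n\setminus\{0\}$. It is \emph{Diophantine of exponent
$\tau\ge0$} if, for some $K>0$,
\begin{equation}\label{eq:DC}
|M\cdot\omega|\ge K|M|^{-(n-1+\tau)}
\qquad\text{for all }M\in\Z^n\setminus\{0\}.
\end{equation}
Neither property depends on the choice of $\mathcal V$. We denote by
$W^s(\manif)$, $s\in\R$, the $L^2$ Sobolev spaces of $\manif$.

\begin{theorem}\label{th:dist}
If $X$ is irrational, there is a countably infinite, linearly
independent family $\mathcal B_X$ of invariant distributions, contained
in $W^{-s}(\manif)$ for every $s>1/2$, whose closed span in
$\mathcal D'(\manif)$ is the space of all invariant distributions.
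\end{theorem}

\begin{theorem}\label{th:main}
Let $X$ be Diophantine of exponent $\tau$. There is a linear operator
$G_X$ with the following properties.
\begin{enumerate}
\item For $\alpha>n+\tau-1/2$ and $\beta<-1/2$, it is bounded from
$W^\alpha(\manif)$ to $W^\beta(\manif)$, and $XG_Xf=f-\mu(f)$ in the
sense of distributions.
\item For $\alpha>n+\tau$ and
\begin{equation}\label{eq:range}
\beta<\frac{\alpha-(n+\tau)}{(n+\tau)(k-1)+1},
\end{equation}
it is bounded from
$\{f\in W^\alpha(\manif): D(f)=0\text{ for all }D\in\mathcal B_X\}$
to $W^\beta(\manif)$, and $u=G_Xf$ solves \eqref{eq:coho} for every $f$
in this space.
\end{enumerate}
\end{theorem}

In particular, a smooth $f$ admits a smooth solution exactly when it is
annihilated by $\mathcal B_X$.

These statements contain Theorems 1.2 and 1.3 of \cite{FF}. The space
in (2) contains the joint kernel of all invariant distributions in
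$W^{-\alpha}(\manif)$, which is the domain used there. The range
\eqref{eq:range} is larger than that of \cite{FF}, where the
denominator is $(n+\tau)k+1$. The term $\mu(f)$ in (1) is left implicit
in \cite{FF}, and is needed because $Xu$ has mean zero. Finally,
Theorem~\ref{th:dist} spells out the sense in which $\mathcal B_X$ is
shown to be a ``basis'' in \cite[Lemma 3.5]{FF}.

\subsection{Method and earlier work}

Richardson \cite{Ri} and Cygan and Richardson \cite{CR} studied first
order equations on nilmanifolds by representation theory. The proof in
\cite{FF}, the only one we know for the general case, is also of this
kind, as are the later estimates in \cite{FF2,Kim}. It starts from
Kirillov's classification and the Howe--Richardson formula. For each
irreducible representation it constructs a model $L^2(\R,H')$ in which
$X$ is differentiation and an auxiliary element $Y$ is multiplication
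by a linear function. It then identifies the smooth vectors of the
model, commutes the Green operator with the enveloping algebra of an
ideal of codimension one, and estimates the remaining direction
separately.

None of these steps is needed here. We split $L^2(\manif)$ by Fourier
series along the tori of the central series, and on each summand we
apply the spectral theorem to $A=-\imath Y$. The flow translates the
spectrum of $A$ at constant speed, so correlations are integrable in
time (Lemma~\ref{lem:corr}). Integrating them over the past or over the
future gives two weak solutions, whose difference is an invariant
distribution. When the two agree, we use the first on the negative
half of the spectrum of $A$ and the second on the positive half. Both
integrals then converge in Sobolev norm (Lemma~\ref{lem:tail}). Since
the cut is smooth, all directions of differentiation are treated alike,
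and this accounts for the gain in \eqref{eq:range}.

Several ingredients are borrowed, although all are proved below. From
\cite{FF} we keep the choice of $Y$ and the small divisor estimate
(their Lemma 4.3), as well as the Green operator and the use of its two
half-line expressions (their Theorem 3.6). A discrete antecedent is
Katok's treatment of the skew-shift \cite{Ka}; see \cite[\S5]{AFU}.
Central characters and commutation relations are classical tools in the
spectral theory of nilflows \cite{AGH,Pa}. For Anosov flows, Guillarmou
\cite{Gu} obtained the invariant distributions by integrating
correlations over all times, and deduced regularity from the equality
of the forward and backward solutions. The splitting into two spectral
halves is the incoming--outgoing decomposition of Enss \cite{En} and
Mourre \cite{Mo}, and Lemma~\ref{lem:corr} is an elementary estimate of
the type introduced by Kato \cite{Kato}. Commutator methods were
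applied to the spectrum of uniquely ergodic systems in \cite{Ti}.

\section{Fourier series along the central series}

\subsection{Components}

Let $R_gf(x)=f(xg)$ be the unitary action of $N$ on $L^2(\manif,\mu)$,
and put $U_t=R_{\exp tX}$. For $0\le j\le k$, let $L_j$ be the subspace
fixed by the normal subgroup $N_{j+1}$. These subspaces are
$N$-invariant, $L_0=\C$ and $L_k=L^2(\manif)$.

Let $j\ge1$. If $z\in N_j$ and $x\in N$, then $xz\in zxN_{j+1}$. Hence,
on $L_j$, the operator $R_z$ commutes with every $R_x$, and it is the
identity when $z\in\Gamma\cap N_j$. So $N_j$ acts on $L_j$ through the
torus $T_j=N_j/(\Gamma\cap N_j)N_{j+1}$, and $L_j$ is the orthogonal
sum of the $N$-invariant subspaces
\[
H_{j,\chi}=\{f\in L_j: R_zf=\chi(z)f\text{ for all }z\in N_j\},
\]
where $\chi$ runs over the characters of $T_j$. The trivial character
gives $L_{j-1}$.

\begin{definition}
A \emph{component of level $j$} is a non-zero space $H_{j,\chi}$ with
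$\chi\neq1$.
\end{definition}

Thus $L^2(\manif)=\C\oplus\bigoplus_H H$, a countable orthogonal sum
over all components. We write $f_H$ for the projection of $f$ to $H$.

There are infinitely many components of level $k$. Indeed, $T_k$ has
positive dimension and acts freely on $\manif$. Given $\chi$, extend
the function $x_0z\mapsto\chi(z)$ from one orbit to a continuous
function $F$ on $\manif$. Then
$\int_{T_k}\overline{\chi(z)}R_zF\,dz$ is a continuous element of
$H_{k,\chi}$ equal to $1$ at $x_0$.

\subsection{The commutation relation}

\begin{lemma}\label{lem:weyl}
Let $H$ be a component of level $j\ge2$. There are $Y\in\mathcal V$ and
a real linear form $b$ on $\nil$, vanishing on $\nil_2$, such that
$[V,Y]$ acts on $H$ as the scalar $\imath b(V)$ for every $V\in\nil$,
and
\begin{equation}\label{eq:M}
M:=\tfrac1{2\pi}\bigl(b(E_1),\dots,b(E_n)\bigr)\in\Z^n\setminus\{0\}.
\end{equation}
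If $A$ is the self-adjoint operator on $H$ defined by
$R_{\exp\xi Y}=e^{\imath\xi A}$, then for every bounded Borel function
$\psi$ on $\R$,
\begin{equation}\label{eq:weyl}
R_{\exp tV}\,\psi(A)=\psi\bigl(A+t\,b(V)\bigr)\,R_{\exp tV}.
\end{equation}
\end{lemma}

\begin{proof}
The character of $H$ is $\chi(\exp Z)=e^{\imath\lambda(Z)}$, where
$\lambda$ is a non-zero real linear form on $\nil_j$ vanishing on
$\nil_{j+1}$. Since $\nil_j=[\nil,\nil_{j-1}]$, we can choose
$Y\in\mathcal V\cap\nil_{j-1}$ so that $b(V):=\lambda([V,Y])$ is not
identically zero. It vanishes on $\nil_2$ because
$[\nil_2,\nil_{j-1}]\subset\nil_{j+1}$, and therefore $M\neq0$.

As $[V,Y]$ is central modulo $\nil_{j+1}$, we have, modulo $N_{j+1}$,
\[
\exp(tV)\exp(\xi Y)\exp(-tV)\equiv\exp(\xi Y)\exp(\xi t[V,Y]).
\]
For $V=E_i$ and $t=\xi=1$ this gives
$\exp[E_i,Y]\in(\Gamma\cap N_j)N_{j+1}$, so $b(E_i)\in2\pi\Z$. In
general it says that $R_{\exp tV}$ conjugates $e^{\imath\xi A}$ to
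$e^{\imath\xi(A+tb(V))}$ for all $\xi$. Hence it conjugates $A$ to
$A+tb(V)$, which is \eqref{eq:weyl}.
\end{proof}

On a component of level $1$, each $V\in\nil$ itself acts as a scalar
$\imath b(V)$. This form $b$ also vanishes on $\nil_2$ and satisfies
\eqref{eq:M}.

From now on $X$ is irrational. To every component we attach the numbers
\[
\delta=|b(X)|=2\pi|M\cdot\omega|>0,\qquad \kappa=\max\{1,1/\delta\}.
\]
In level at least $2$ we replace $Y$ by $-Y$, if necessary, so that
$b(X)=\delta$. Then \eqref{eq:weyl} gives
\begin{equation}\label{eq:shift}
U_t\,\psi(A)=\psi(A+\delta t)\,U_t .
\end{equation}

\section{The cohomological equation in a component}

\subsection{Sobolev spaces}

Let $\Delta=-\sum_{V\in\mathcal V}V^2$ and
$\norm f_s=\norm{(I+\Delta)^{s/2}f}$. The $L^2$ product
$\ip\cdot\cdot$, linear in the first variable, extends to the duality
between $W^{-s}(\manif)$ and $W^s(\manif)$. By ellipticity, for an
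integer $r\ge0$ the norm $\norm f_r$ is equivalent to
$\sum_P\norm{Pf}$, where $P$ runs over the products of at most $r$
elements of $\mathcal V$.

The projection onto a component $H$ commutes with the action of $N$, so
it preserves smoothness and commutes with $\Delta$. Thus $H$ has an
orthonormal basis of eigenfunctions of $\Delta$. We denote their closed
span in $W^s(\manif)$ by $W^s(H)$, and put
$C^\infty(H)=H\cap C^\infty(\manif)$. For all $s\in\R$ we have the
orthogonal sum
\begin{equation}\label{eq:split}
W^s(\manif)=\C\oplus\bigoplus_H W^s(H).
\end{equation}

Non-integer exponents are reached by the interpolation theorem for
Hilbert scales (combine the spectral theorem with
\cite[Theorem 5.4.1]{BL}). \emph{Let $B_1,B_2\ge I$ be self-adjoint
operators and $T$ a bounded operator on a Hilbert space. Then the set
of triples $(a_1,a_2,\gamma)\in[0,\infty)^2\times\R$ such that $T$ maps
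$\dom B_1^{a_1}$ into $\dom B_2^{a_2}$ with
$\norm{B_2^{a_2}Tf}\le e^\gamma\norm{B_1^{a_1}f}$ is convex.}

Constants $C$ may depend on $\manif$, $\mathcal V$, $X$ and the
exponents involved. They never depend on the component, on the
functions, or on the parameters $t$ and $c$.

For $V\in\nil$ we have $VU_t=U_t\,(\Ad(\exp(-tX))V)$, and
$\Ad(\exp(-tX))V$ is a polynomial in $t$ of degree at most $k-1$.
Therefore
\begin{equation}\label{eq:growth}
\norm{U_tf}_\beta\le C(1+|t|)^{(k-1)\beta}\norm f_\beta
\end{equation}
for integers $\beta\ge0$, and by interpolation for all $\beta\ge0$.

\subsection{Main estimates}

In the next two lemmas $H$ is a component of level at least $2$.

\begin{lemma}\label{lem:corr}
For $s>1/2$ and $f,g\in W^s(H)$,
\[
\int_\R|\ip{U_tf}g|\,dt\le C\delta^{-1}\norm f_s\norm g_s .
\]
\end{lemma}

\begin{proof}
We may assume $s\le1$. For $p\in\Z$ put $f_p=\mathbf 1_{[p,p+1)}(A)f$,
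and define $g_p$ likewise. By \eqref{eq:shift}, $U_tf_p$ lies in the
spectral subspace of $A$ for the interval $[p-\delta t,p+1-\delta t)$.
So $\ip{U_tf_p}{g_q}=0$ unless $|p-q-\delta t|<1$, a condition which
confines $t$ to an interval of length $2/\delta$. Hence
\[
\int_\R|\ip{U_tf}g|\,dt\le
\frac2\delta\sum_p\norm{f_p}\sum_q\norm{g_q}.
\]
Since $\sum_p(1+p^2)^{-s}<\infty$, the Cauchy--Schwarz inequality gives
\[
\sum_p\norm{f_p}\le C\norm{(I+A^2)^{s/2}f}\le C\norm f_s .
\]
The last step is interpolation between the obvious cases $s=0$ and
$s=1$. The same bound holds for $g$.
\end{proof}

For $f\in W^s(H)$ and $g\in C^\infty(H)$, the function
$t\mapsto\ip{U_tf}g$ and its derivative $-\ip{U_tf}{Xg}$ are thus both
integrable. The function therefore tends to $0$ at $\pm\infty$, and
\begin{equation}\label{eq:ftc}
-\int_{-\infty}^0\ip{U_tf}{Xg}\,dt=\ip fg
=\int_0^{\infty}\ip{U_tf}{Xg}\,dt .
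\end{equation}
For $h\in C^\infty(H)$ and $f\in W^s(\manif)$, $s>1/2$, we set
\begin{equation}\label{eq:D}
D_h(f)=\int_\R\ip{U_tf}h\,dt .
\end{equation}
This number depends only on $f_H$. By Lemma~\ref{lem:corr},
$D_h\in W^{-s}(\manif)$ for all $s>1/2$. The distribution $D_h$ is
invariant, because for smooth $f$ formula \eqref{eq:ftc} gives
$D_h(Xf)=-\int_\R\ip{U_tf_H}{Xh}\,dt=0$.

Now fix a smooth function $\theta:\R\to[0,1]$ which vanishes on
$(-\infty,-1]$ and satisfies $\theta(x)+\theta(-x)=1$.

\begin{lemma}\label{lem:tail}
For real $\beta,m,c\ge0$ and $f\in W^{\beta+m}(H)$,
\[
\norm{\theta(\pm A-c)f}_\beta\le C(1+c)^{-m}\norm f_{\beta+m}.
\]
In particular $\theta(\pm A)$ preserves $C^\infty(H)$.
\end{lemma}

\begin{proof}
Every pair $(\beta,m)$ is a convex combination of pairs of non-negative
integers. By interpolation and density, we may therefore assume that
$\beta$ and $m$ are integers and that $f$ is smooth.

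Let $\psi$ be smooth and bounded together with all its derivatives.
Applied to $f$, the right side of \eqref{eq:weyl} is differentiable in
$t$ with values in $H$. Differentiating at $t=0$, and using
$b(V)f=-\imath[V,Y]f$, we get
\[
V\psi(A)f=\psi(A)Vf-\imath\,\psi'(A)[V,Y]f .
\]
Let $P$ be a product of at most $\beta$ elements of $\mathcal V$. By
iteration, $P\psi(A)f$ is a sum of at most $2^\beta$ terms
$(-\imath)^l\psi^{(l)}(A)Qf$. Here $l\le\beta$, and $Q$ is obtained
from $P$ by replacing $l$ of its factors $V$ by $[V,Y]$.

Take $\psi(x)=\theta(\pm x-c)$. Its derivatives are bounded uniformly
in $c$, and $1+c\le2+|x|$ on its support. Thus
$|\psi^{(l)}(x)|\le C(1+c)^{-m}(1+|x|^m)$, and
\[
\norm{\psi^{(l)}(A)Qf}\le C(1+c)^{-m}\bigl(\norm{Qf}+\norm{Y^mQf}\bigr)
\le C(1+c)^{-m}\norm f_{\beta+m}.
\]
The constant does not depend on $H$, since $Y$ belongs to the finite
set $\pm\mathcal V$.
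\end{proof}

We call $f\in W^s(H)$, $s>1/2$, \emph{unobstructed} if $H$ has level
$1$, or if $H$ has level at least $2$ and $D_h(f)=0$ for all
$h\in C^\infty(H)$.

\begin{theorem}\label{th:comp}
For every component $H$ there is a linear operator $G_H$, mapping
$W^s(H)$ to $W^{-s}(H)$ for all $s>1/2$, such that $XG_Hf=f$ and:
\begin{enumerate}
\item $\norm{G_Hf}_{-s}\le C\kappa\norm f_s$ for all $f\in W^s(H)$;
\item if $\beta\ge0$, $s>k\beta+1$ and $f\in W^s(H)$ is unobstructed,
then $G_Hf\in W^\beta(H)$ and
\[
\norm{G_Hf}_\beta\le C\kappa^{1+(k-1)\beta}\norm f_s .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In level $1$, $X$ is the scalar $\imath b(X)$ and we take
$G_Hf=f/(\imath b(X))$. In higher level we define $G_Hf$ by
\[
\ip{G_Hf}g=\int_{-\infty}^0\ip{U_tf}g\,dt,\qquad g\in W^s(H).
\]
Lemma~\ref{lem:corr} gives (1), and \eqref{eq:ftc} gives $XG_Hf=f$.

To prove (2), consider
\begin{equation}\label{eq:u}
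u=\int_{-\infty}^0\theta(-A)U_tf\,dt-\int_0^\infty\theta(A)U_tf\,dt .
\end{equation}
Put $a=(k-1)\beta$ and $m=s-\beta$, so that $m>a+1$. For $t\ge0$, we
obtain from \eqref{eq:shift}, \eqref{eq:growth} and
Lemma~\ref{lem:tail} that
\[
\norm{\theta(\pm A)U_{\pm t}f}_\beta
=\norm{U_{\pm t}\,\theta(\pm A-\delta t)f}_\beta
\le C\,\frac{(1+t)^a}{(1+\delta t)^m}\,\norm f_s .
\]
Since $1+t\le\kappa(1+\delta t)$, both integrals in \eqref{eq:u}
converge absolutely in $W^\beta(H)$, and
\[
\norm u_\beta\le C\kappa^a\norm f_s\int_0^\infty(1+\delta t)^{a-m}\,dt
\le C\kappa^{1+a}\norm f_s .
\]
Finally let $g\in C^\infty(H)$. The function $h=\theta(A)g$ is smooth
and $\theta(-A)g=g-h$, so
\[
\ip ug=\int_{-\infty}^0\ip{U_tf}{g-h}\,dt-\int_0^\infty\ip{U_tf}h\,dt
=\ip{G_Hf}g-D_h(f).
\]
As $f$ is unobstructed, $G_Hf=u$.
\end{proof}

\section{The cohomological equation on the nilmanifold}

\subsection{Diophantine elements and uniform estimates}

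In this subsection $X$ is Diophantine of exponent $\tau$, and
$\sigma=n-1+\tau$. Each factor $\kappa$ then costs $\sigma$
derivatives.

\begin{lemma}\label{lem:dioph}
For every component $H$, all $a,s\ge0$ and $f\in W^{s+a\sigma}(H)$,
\[
\kappa^a\norm f_s\le C\norm f_{s+a\sigma}.
\]
\end{lemma}

\begin{proof}
Let $Z_i=E_i$ in level $1$ and $Z_i=[E_i,Y]$ otherwise. These elements
lie in a finite set independent of $H$, and $Z_i$ acts on $H$ as
$2\pi\imath M_i$. If $h\in H$ is a unit eigenfunction of
$(I+\Delta)^{1/2}$ with eigenvalue $\ell$, then
$2\pi|M_i|=\norm{Z_ih}\le C\norm h_1=C\ell$. By \eqref{eq:DC},
$\kappa\le C|M|^\sigma\le C\ell^\sigma$. It remains to expand $f$ in
eigenfunctions.
\end{proof}

\begin{corollary}\label{cor:unif}
Let $H$ be a component and $f\in W^\alpha(H)$. The bound
$\norm{G_Hf}_\beta\le C\norm f_\alpha$ holds in each of the following
cases:
\begin{enumerate}
\item $\alpha>n+\tau-1/2$ and $\beta<-1/2$;
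\item $\alpha>n+\tau$, $\beta$ satisfies \eqref{eq:range}, and $f$ is
unobstructed.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), apply Theorem~\ref{th:comp}(1) with
$s=\min\{\alpha-\sigma,-\beta\}>1/2$, and then Lemma~\ref{lem:dioph}
with $a=1$.

In case (2) the value $\beta=0$ is allowed, so we may assume
$\beta\ge0$. Put $a=1+(k-1)\beta$ and $s=\alpha-a\sigma$. Condition
\eqref{eq:range} is equivalent to $s>k\beta+1$. Apply
Theorem~\ref{th:comp}(2) and Lemma~\ref{lem:dioph}.
\end{proof}

\subsection{Proof of Theorems \ref{th:dist} and \ref{th:main}}

Let $X$ be irrational. Consider the countable family formed by $\mu$
and the distributions $D_h$ of \eqref{eq:D}, where $h$ runs over an
orthonormal basis of eigenfunctions of $\Delta$ in each component of
level at least $2$. Let $\mathcal B_X$ be a maximal linearly
independent subfamily. Its members are invariant and belong to
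$W^{-s}(\manif)$ for all $s>1/2$. By Lemma~\ref{lem:corr}, $D_h(f)$ is
continuous in $h$ for the norm $\norm\cdot_s$. Hence:
\begin{itemize}
\item[$(*)$] if $s>1/2$ and $\mathcal B_X$ annihilates
$f\in W^s(\manif)$, then $\mu(f)=0$ and every $f_H$ is unobstructed.
\end{itemize}

Suppose that $\mathcal B_X$ annihilates a smooth function $f$. By $(*)$
and Theorem~\ref{th:comp}(2), each $G_Hf_H$ is smooth. By
\eqref{eq:split}, the series $f=\sum_Hf_H=\sum_HXG_Hf_H$ converges in
$C^\infty(\manif)$. So every invariant distribution vanishes on $f$. By
the Hahn--Banach theorem, every invariant distribution lies in the
closed span of $\mathcal B_X$.

To see that $\mathcal B_X$ is infinite, take a component $H$ of level
$k$ and a non-zero $h\in C^\infty(H)$. The functions
$h_\xi=R_{\exp\xi Y}h=e^{\imath\xi A}h$ are smooth, and
\eqref{eq:shift} gives
\[
D_{h_\xi}(h_\xi)=\int_\R e^{\imath\xi\delta t}\ip{U_th}h\,dt .
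\]
This is the Fourier transform of a continuous integrable function which
is non-zero at $t=0$, so it is non-zero for some $\xi$. Thus, for each
of the infinitely many components $H$ of level $k$, our family contains
a non-zero distribution which depends only on $f_H$. These
distributions are linearly independent, and Theorem~\ref{th:dist}
follows.

Now let $X$ be Diophantine, and put $G_Xf=\sum_HG_Hf_H$. In either case
of Theorem~\ref{th:main}, using $(*)$ in the second,
Corollary~\ref{cor:unif} and \eqref{eq:split} give
\[
\norm{G_Xf}_\beta^2=\sum_H\norm{G_Hf_H}_\beta^2
\le C\sum_H\norm{f_H}_\alpha^2\le C\norm f_\alpha^2 .
\]
Differentiating term by term in $\mathcal D'(\manif)$, we obtain
$XG_Xf=\sum_Hf_H=f-\mu(f)$, and $\mu(f)=0$ in case (2). This
establishes Theorem~\ref{th:main}. \qed

\begin{thebibliography}{AGH63}

\bibitem[AFU11]{AFU}
A.~Avila, G.~Forni and C.~Ulcigrai,
\emph{Mixing for time-changes of Heisenberg nilflows},
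J. Differential Geom. \textbf{89} (2011), 369--410; arXiv:1003.4636.

\bibitem[AGH63]{AGH}
L.~Auslander, L.~Green and F.~Hahn,
\emph{Flows on homogeneous spaces},
Ann. of Math. Studies 53, Princeton University Press, 1963.

\bibitem[BL76]{BL}
J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[CG90]{CG}
L.~Corwin and F.~P. Greenleaf,
\emph{Representations of nilpotent Lie groups and their applications.
Part I}, Cambridge University Press, 1990.

\bibitem[CR87]{CR}
J.~M. Cygan and L.~F. Richardson,
\emph{Global solvability on compact nilmanifolds of three or more
steps}, Trans. Amer. Math. Soc. \textbf{301} (1987), 343--373.

\bibitem[Ens78]{En}
V.~Enss,
\emph{Asymptotic completeness for quantum mechanical potential
scattering. I}, Comm. Math. Phys. \textbf{61} (1978), 285--291.

\bibitem[FF07]{FF}
L.~Flaminio and G.~Forni,
\emph{On the cohomological equation for nilflows},
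J. Mod. Dyn. \textbf{1} (2007), 37--60. Statements are numbered as in
arXiv:math/0512192.

\bibitem[FF14]{FF2}
L.~Flaminio and G.~Forni,
\emph{On effective equidistribution for higher step nilflows},
arXiv:1407.3640.

\bibitem[Gui17]{Gu}
C.~Guillarmou,
\emph{Invariant distributions and X-ray transform for Anosov flows},
J. Differential Geom. \textbf{105} (2017), 177--208; arXiv:1408.4732.

\bibitem[Kat66]{Kato}
T.~Kato,
\emph{Wave operators and similarity for some non-selfadjoint
operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem[Kat03]{Ka}
A.~Katok,
\emph{Combinatorial constructions in ergodic theory and dynamics},
University Lecture Series 30, Amer. Math. Soc., 2003.

\bibitem[Kim20]{Kim}
M.~Kim,
\emph{Effective equidistribution for generalized higher step nilflows},
arXiv:2001.09789.

\bibitem[Mou79]{Mo}
E.~Mourre,
\emph{Link between the geometrical and the spectral transformation
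approaches in scattering theory},
Comm. Math. Phys. \textbf{68} (1979), 91--94.

\bibitem[Par70]{Pa}
W.~Parry,
\emph{Dynamical systems on nilmanifolds},
Bull. London Math. Soc. \textbf{2} (1970), 37--40.

\bibitem[Ric82]{Ri}
L.~F. Richardson,
\emph{Global solvability on compact Heisenberg manifolds},
Trans. Amer. Math. Soc. \textbf{273} (1982), 309--317.

\bibitem[Tie15]{Ti}
R.~Tiedra de Aldecoa,
\emph{Commutator methods for the spectral analysis of uniquely ergodic
dynamical systems},
Ergodic Theory Dynam. Systems \textbf{35} (2015), 944--967.

\end{thebibliography}

\end{document}
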